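\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathsf M}
\newcommand{\cT}{\mathcal T}

\title{Quantum spin models beyond classical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
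We construct infinitely many $3$-point regular quantum graphs on tracial matrix algebras which give topologically non-trivial spin models for the Kauffman polynomial and are not quantum isomorphic to any classical graph.
A second source of models comes from finite quantum dilogarithms, which we show solve the Yang--Baxter equation.
This gives a quantum spin model on $M_{t(t+1)}$ for every $t\geq 3$.
For $t=3$ we prove that the underlying quantum graph is real and undirected. For larger $t$ this last property would follow from a prediction of the Stark conjectures.
As an application, we obtain a compact quantum group of Kac type that is monoidally equivalent to $PSU_q(4)$ at the golden ratio, and whose dual is infinite with property (T).
\end{abstract}

\section{Introduction}
A spin model assigns weights to pairs of states so that the partition function of a shaded link diagram becomes a link invariant \cite{Jon89}.
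Jaeger \cite{Jae92} showed that the models computing a specialization of the Kauffman polynomial are governed by graphs of exceptional regularity, and Edge \cite{Edg19} recast his conditions in terms of $3$-point regularity.
A specialization has two parameters $(a,z)$ and is topologically trivial when $z=0$.
For $z\neq0$, the known examples which are connected with connected complement are the pentagon, the lattice graphs and the Higman--Sims graph $HS$.
Kuperberg \cite{Kup97} related the last of these to the quantum group $SO_q(5)$.

Quantum graphs replace the set of vertices by a finite-dimensional C*-algebra \cite{MRV18}.
Bravo Hern\'andez, Hern\'andez Palomares and Viales Sol\'is \cite{BHV} extended $3$-point regularity and spin models to this setting.
Their main theorem gives three non-classical, connected, $3$-point regular quantum graphs, by deforming the $9$-Paley graph, the $16$-Clebsch graph and $HS$.
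Each is quantum isomorphic to the graph it came from, so it evaluates the Kauffman polynomial at a point already reached classically.
They also found a graph $G_4$ on $M_3$ with no classical counterpart, but its model has $z=0$, and they ask whether there are further models.
More recent work treats quantum graphs with classical symmetry \cite{SN26,HJKS26} and matrix star--triangle relations \cite{Kas26}.
We know of no earlier tracial example with $z\neq 0$ outside the quantum isomorphism classes of classical graphs. We show that there are infinitely many.

\begin{thmalpha}\label{thmA}{\bf [Theorem \ref{thm:main}]}
For each row of the table there is a real, undirected, irreflexive quantum graph on the tracial quantum set $M_d$ with the following properties:
\begin{enumerate}
\item[\bf(A1)] it is $3$-point regular, and both it and its complement are connected;
\item[\bf(A2)] it gives a symmetric quantum spin model for the Kauffman polynomial with $z\neq0$;
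\item[\bf(A3)] it is not quantum isomorphic to a classical graph, and no classical symmetric spin model has the same parameters $(d,a,z)$.
\end{enumerate}
\[
\begin{array}{lccccc}
 & d & k & \lambda & \mu & z^2\\ \midrule
\mathcal S_d & \text{any } d\geq4 & d & d(d-2)^2/(d-1)^2 & d/(d-1)^2 & (d-3)(d+1)\\
\mathcal H & 22 & 77 & 220/9 & 88/9 & 5\\
\mathcal D_3 & 12 & 44 & 16 & 12 & 1
\end{array}
\]
No two of these graphs are quantum isomorphic.
\end{thmalpha}

The restrictive condition here is that the quantum set is {\bf tracial}, as every classical set is.
Obtaining link invariants from $R$-matrices is standard \cite{Jon89}, but the $R$-matrix of $U_q(\mathfrak{so}_n)$ lives on a space of dimension $n$.
A tracial model must realize the same skein relations on a space whose dimension equals the \emph{quantum} dimension.
For the first two rows we extract such realizations from known quantum groups, with $n=3$ and $n=5$.
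The third row has $n=6$ and requires a new construction, which produces a whole series.

\begin{thmalpha}\label{thmB}{\bf [Theorem \ref{thm:series}]}
Let $t\geq3$ be an integer, $d=t(t+1)$, and $q>1$ with $q^2+q^{-2}=t$.
The tracial quantum set $M_d$ carries a quantum spin model for the Kauffman polynomial at $(a,z)=(q^5,\ q-q^{-1})$.
It comes from an irreflexive Schur idempotent $\mathcal D_t$ satisfying {\bf(A1)} and {\bf(A3)}, with parameters
\begin{gather*}
k=(t+1)(t^2+t-1),\qquad \lambda=2t^2-2,\qquad \mu=t(t+1),\\
(q_0,q_1,q_2,q_3)=\tfrac{t+1}{t+2}\,(t,\ 2t,\ 2t-2,\ t^2+3t-6).
\end{gather*}
If condition $(U_t)$ of Construction \ref{const:beta} holds, then $\mathcal D_t$ is real and undirected and the model is symmetric. Condition $(U_3)$ holds.
\end{thmalpha}

Condition $(U_t)$ says that certain Galois conjugates of Stark--Shintani invariants lie on the unit circle. This is one of the predictions of the Stark conjectures (see \cite[\S6]{RW26}).
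{\bf We do not prove it for $t\geq4$}, and no statement in this paper assumes it tacitly.

The input for Theorem \ref{thmB} is the finite pentagon relation of Radchenko and Wheeler \cite{RW26}; related identities were found independently in \cite{Hua26,GSY26}.
In \cite{RW26}, and in the work of Appleby, Flammia and Kopp \cite{AFK26}, the pentagon relation is combined with a symmetry of odd order to prove a quadratic identity motivated by equiangular lines.
Our quadratic relation is an adaptation of their argument.
What we add is that the same operators satisfy the {\bf braid relation}, and that a symmetry of order four turns them into a quantum graph.
The shape of these operators was suggested by the metaplectic representations of Goldschmidt and Jones \cite{GJ89} and by the dilogarithmic $R$-matrices of Faddeev and Volkov \cite{FV93}.

We also obtain an application to {\bf quantum groups}. Let $\varphi$ denote the golden ratio.

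\begin{coralpha}\label{corC}{\bf [Corollary \ref{cor:T}]}
There is a compact quantum group of Kac type which acts ergodically on $\mathcal D_3$ and is monoidally equivalent to $PSU_\varphi(4)$. Its dual is infinite and has property (T).
The same holds for $\mathcal D_t$ and $PSU_q(4)$ whenever $(U_t)$ holds.
\end{coralpha}

The property (T) example of \cite{BHV} is monoidally equivalent to the quantum automorphism group of $HS$. Ours is not, since it has the fusion rules of $PSU(4)$.

\section{Preliminaries}
A {\bf tracial quantum set} is a finite-dimensional C*-algebra $X$ with multiplication $m$ and unit $\eta$, equipped with the trace $\psi$ for which $mm^\dag=I$ with respect to $\langle x,y\rangle=\psi(x^*y)$.
On $\C^n$ this is the counting measure, and on $M_d$ it is $d\Tr$.
This normalization, taken from \cite{Gro24}, removes the powers of $\delta$ from the formulas of \cite{BHV}. Put
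\[
J=\eta\eta^\dag,\qquad R\star S=m(R\otimes S)m^\dag,\qquad R^*(x)=R(x^*)^*.
\]
As in \cite{BHV}, a {\bf quantum graph} is a Schur idempotent $A=A\star A$.
It is {\bf irreflexive} if $A\star I=I\star A=0$, {\bf real} if $A^*=A$, and {\bf undirected} if $A^\dag=A$.
Its complement is $A^c=J-I-A$.
When $AJ=JA=kJ$, it is {\bf connected} if the Laplacian $kI-A$ has nullity one.

We call $S$ \emph{self-transpose} if $\psi(x\,Sy)=\psi(y\,Sx)$ for all $x,y$. For such $S$ we set
\[
\widetilde S=(m\otimes I)(I\otimes S\otimes I)(I\otimes m^\dag)=(I\otimes m)(I\otimes S\otimes I)(m^\dag\otimes I).
\]
The {\bf star} and the {\bf triangle} of three self-transpose operators are the maps $X\to X\otimes X$ given by
\[
\blacktriangle(R,S,T)=(R\otimes S)\,m^\dag\,T,\qquad \triangle(R,S,T)=\widetilde T\,(R\otimes S)\,m^\dag.
\]
The rotation of $\operatorname{Hom}(X,X\otimes X)\cong X^{\otimes3}$ permutes the three entries of each cyclically.

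\begin{defn}[\cite{BHV}]
The graph $A$ is {\bf $3$-point regular} with parameters $k,\lambda,\mu,q_0,\dots,q_3$ if
\begin{equation}\label{eq:3pt}
\blacktriangle(A,A,A)=\sum_{R,S,T\in\{A,A^c\}}q_{j}\,\triangle(R,S,T)+\sum_{\rm cyc}\big(\lambda\,\triangle(A,A,I)+\mu\,\triangle(A^c,A^c,I)\big)+k\,\triangle(I,I,I),
\end{equation}
where $j$ is the number of entries equal to $A$.
\end{defn}

Classically, $q_j$ counts the common neighbours of three distinct vertices spanning $j$ edges.
A quantum isomorphism intertwines $m$, $\eta$, $A$ and their adjoints, so it preserves \eqref{eq:3pt} together with its coefficients (compare \cite[Theorem B]{BHV}).

\begin{defn}[\cite{BHV}]
Let $\dim X=d^2$. A {\bf quantum spin model} with modulus $a$ is a pair $W_\pm\in\End(X)$ such that
\begin{gather}
I\star W_\pm=a^{\pm1}I,\qquad JW_\pm=da^{\mp1}J,\qquad W_+\star W_-=J,\qquad W_+W_-=d^2I,\label{eq:qsm}\\
W_+\,m\,(W_+\otimes W_-)=d\,m\,(W_+\otimes W_-)\,\widetilde{W_-}.\label{eq:qsm5}
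\end{gather}
It is {\bf symmetric} if $W_\pm^*=W_\pm$. It is a model for the {\bf Kauffman polynomial} at $(a,z)$ if
\begin{equation}\label{eq:exchange}
W_+-W_-=z(dI-J).
\end{equation}
\end{defn}

Throughout, $q>1$, $z=q-q^{-1}$ and $[j]=(q^j-q^{-j})/z$. We use two standard facts.

First, let $n=3$ or $n\geq5$, and let $\mathsf W$ be the vector representation of $U_q(\mathfrak{so}_n)$, with $q$ normalized so that its quantum dimension is $d=1+[n-1]$. Put $a=q^{n-1}$.
Then $\mathsf W\otimes\mathsf W$ has three irreducible summands, on which the braiding $g$ acts by $q$, $-q^{-1}$ and $a^{-1}$. The last summand is trivial.
If $e$ is $d$ times the projection onto it, then the {\bf BMW relations} hold on $\mathsf W^{\otimes3}$ \cite{Wen90}:
\begin{equation}\label{eq:bmw}
\begin{gathered}
g_i-g_i^{-1}=z(1-e_i),\qquad g_ie_i=e_ig_i=a^{-1}e_i,\qquad g_1g_2g_1=g_2g_1g_2,\\
g_2g_1e_2=e_1e_2,\qquad e_2g_1g_2=e_2e_1.
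\end{gathered}
\end{equation}

Second, let $\mathsf H_r$ be the Hecke algebra, generated by $R_1,\dots,R_{r-1}$ with the braid relations and $R_i^2=zR_i+1$. It is semisimple, and a Markov trace on $\bigcup_r\mathsf H_r$ is determined by its value on $R_1$ \cite{Jon87}.
If $\mathsf V$ is the fundamental representation of $SU_q(4)$, then $\mathsf H_r$ maps onto $\End(\mathsf V^{\otimes r})$ \cite{Jim86}. The normalized categorical trace pulls back to the Markov trace with value $q^4/[4]$.

\section{Higher regularity from braidings}
Fix $n\geq3$ and $q>1$ such that $d=1+[n-1]$ is an integer, and put $a=q^{n-1}$.
Let $(b_i)$ be the standard basis of $\C^d$, let $\xi=\sum_ib_i\otimes b_i$, and let $e=\xi\xi^\dag$.

\begin{defn}
A {\bf tracial pair of type $(n,q)$} consists of invertible operators $g_1,g_2$ on $\C^d\otimes\C^d$ such that $g_1\otimes1$, $1\otimes g_2$, $e\otimes1$ and $1\otimes e$ satisfy \eqref{eq:bmw}.
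It is {\bf Hermitian} if $g_1$ and $g_2$ are self-adjoint.
\end{defn}

\begin{lem}\label{lem:pair}
A tracial pair gives a self-transpose irreflexive quantum graph $A$ on $M_d$ such that
\begin{equation}\label{eq:weights}
W_\pm=a^{\pm1}I-q^{\pm1}A+q^{\mp1}A^c
\end{equation}
satisfy \eqref{eq:qsm}--\eqref{eq:exchange}, as well as
\begin{equation}\label{eq:st}
\blacktriangle(W_+,W_-,W_+)=d\,\triangle(W_+,W_-,W_-).
\end{equation}
If the pair is Hermitian, then $A$ is real and undirected and the model is symmetric.
\end{lem}
\begin{proof}
Identify $b_i\otimes b_j$ with the matrix unit $E_{ij}$. Then $J=de$ and $m^\dag E_{il}=d^{-1}\sum_jE_{ij}\otimes E_{jl}$.
Write $R^{ij}_{lk}$ for the coefficient of $E_{ij}$ in $R(E_{lk})$, and define the quarter turn $\rho$ by $\rho(R)^{jk}_{il}=R^{ij}_{lk}$. Comparing entries gives
\begin{equation}\label{eq:rho}
\rho(I)=e,\qquad \rho(e)=I,\qquad \rho(R\star S)=d^{-1}\rho(S)\rho(R),\qquad \rho(R^*)=\rho(R)^\dag.
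\end{equation}
An operator $S$ is self-transpose exactly when $S^{ij}_{lk}=S^{kl}_{ji}$. In that case $\widetilde S$ acts on $M_d\otimes M_d=(\C^d)^{\otimes4}$ as $d^{-1}\rho(S)$ on the two middle legs.

In coordinates, the last two relations in \eqref{eq:bmw} read
\[
(g_1)^{ij}_{lk}=(g_2^{-1})^{jk}_{il}=(g_1)^{kl}_{ji}.
\]
So $g_1$ is self-transpose and $\rho(g_1)=g_2^{-1}$. The first relation then gives $\rho(g_1^{-1})=g_2$.
Put $W_\pm=dg_1^{\pm1}$. Equations \eqref{eq:qsm} and \eqref{eq:exchange} follow from \eqref{eq:rho} and the first two relations in \eqref{eq:bmw}.
Since $\widetilde{W_-}=g_2$, the braid relation becomes
\[
(W_+\otimes I)\,\widetilde{W_-}\,(W_+\otimes I)=d\,\widetilde{W_-}\,(W_+\otimes I)\,\widetilde{W_-}.
\]
Composing on the left with $I\otimes\eta^\dag$ gives \eqref{eq:qsm5}. Composing on the right with $I\otimes\eta$ gives \eqref{eq:st}.

On $\ker e$ we have $(g_2-q)(g_2+q^{-1})=0$. Let $f$ be the spectral idempotent of $g_2$ for $-q^{-1}$, and put $A=\rho^{-1}(df)$.
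The images of $I,A,A^c$ under $d^{-1}\rho$ are the three spectral idempotents of $g_2$. Hence $I,A,A^c$ are mutually orthogonal Schur idempotents, and \eqref{eq:weights} holds.
In particular $A$ is a real linear combination of $I$, $J$ and $g_1$, so it is self-transpose.
In the Hermitian case this also gives $A^\dag=A$, while $f^\dag=f$ gives $A^*=A$.
\end{proof}

We now compute the parameters. For classical graphs, the passage from the star--triangle relation to regularity is due to Jaeger \cite{Jae92}.

\begin{prop}\label{prop:params}
Let $A$ be a self-transpose irreflexive quantum graph on a tracial quantum set of dimension $d^2$. Suppose that the operators \eqref{eq:weights} satisfy \eqref{eq:qsm} and \eqref{eq:st}. Put
\[
h=1+[n-2]/[2],\qquad c=d/[2]^2.
\]
Then $A$ and $A^c$ are connected, and $A$ is $3$-point regular with
\[
k=h(d-1),\quad \mu=h(h-1),\quad \lambda=\mu+d-2h,\quad q_j=\mu-hc+jc-h\binom j2+d\binom j3.
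\]
\end{prop}
\begin{proof}
Using $q^{\pm1}[n-1]=a^{\pm1}+[n-2]$, we can write
\[
W_\pm=-[2]\,(A+x_\pm I+y_\pm J),\qquad y_\pm=-q^{\mp1}/[2],\qquad x_\pm=h+dy_\mp.
\]
Note that $y_++y_-=-1$ and $dy_+y_-=c$. Also $[n][n-2]=[n-1]^2-1$ and $d-h=[n]/[2]$, so that
\begin{equation}\label{eq:c}
c\,(d-2)=(h-1)(d-h),\qquad 1<h<d.
\end{equation}

Relation \eqref{eq:exchange} follows from \eqref{eq:weights}. Together with \eqref{eq:qsm}, it shows that $(W_+-dq)(W_++dq^{-1})=0$ on $\ker J$, that is, $(A+h)(A-d+h)=0$ there.
The relation $JW_+=da^{-1}J$ gives $JA=kJ$, and $AJ=kJ$ by transposition. Therefore
\[
A^2=kI+\lambda A+\mu A^c.
\]
By \eqref{eq:c}, $k>d-h$ and $d^2-1-k>h-1$. So the degrees of $A$ and $A^c$ are simple eigenvalues, and both graphs are connected.

A star with an entry $I$ or $J$ is a triangle. Indeed, for $R,S,T$ in the span of $I,A,J$,
\begin{align*}
\blacktriangle(R,S,I)&=\triangle(R,S,J),&\blacktriangle(I,S,T)&=\triangle(T,J,S),&\blacktriangle(R,I,T)&=\triangle(J,T,R),\\
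\blacktriangle(R,S,J)&=\triangle(J,J,RS),&\blacktriangle(J,S,T)&=\triangle(J,ST,J),&\blacktriangle(R,J,T)&=\triangle(RT,J,J).
\end{align*}
Let $\mathcal N$ be the span of the triangles having $I$ as an entry.
Denote a triangle with entries in $\{A,J\}$ by a monomial, writing $u_i$ if the $i$-th entry is $A$ and $1$ if it is $J$.
Expanding \eqref{eq:st} modulo $\mathcal N$ gives
\begin{align*}
\blacktriangle(A,A,A)\equiv{}& d(u_1+y_+)(u_2+y_-)(u_3+y_-)-x_+u_1u_2-x_+u_1u_3-x_-u_2u_3\\
&-(d-2h+2x_+)\,y_-u_1-(d-2h+x_++x_-)\,y_+(u_2+u_3)\\
&-\mu(2y_++y_-)-k(2y_+y_-+y_+^2)-2x_+y_+y_--x_-y_+^2-d^2y_+^2y_-.
\end{align*}
Each quadratic coefficient equals $-h$, and each linear coefficient equals $c$. Substituting $y_+^2=-y_+-c/d$, the constant term becomes
\[
\mu-hc+y_+\big((h-1)(d-h)-c(d-2)\big),
\]
which is $\mu-hc$ by \eqref{eq:c}.
Since $J=A+A^c+I$, the coefficient of a triangle with entries in $\{A,A^c\}$ is the value of this polynomial at the corresponding point of $\{1,0\}^3$. That value is $q_j$.
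So the difference $Z$ of the two sides of \eqref{eq:3pt} lies in $\mathcal N$.

Composition with $\widetilde I=m^\dag m$ fixes a triangle whose third entry is $I$, and kills one whose third entry is $A$ or $A^c$. Moreover
\[
\widetilde I\,\blacktriangle(A,A,A)=m^\dag A^2=k\,\triangle(I,I,I)+\lambda\,\triangle(A,A,I)+\mu\,\triangle(A^c,A^c,I).
\]
Hence $\widetilde IZ=0$. As $Z$ is rotation invariant, it is also killed by the two rotated versions of this idempotent.
The product of the three complementary idempotents thus fixes $Z$. It also kills $\mathcal N$, so $Z=0$.
\end{proof}

\begin{remark}
At $q=1$ and $n=d=3$ the formulas give $k=3$, $\lambda=\mu=3/4$ and $q_j=(-1)^{j+1}3/8$. These are the parameters of $G_4$, found by computer in \cite{BHV}.
\end{remark}

\section{Braidings from finite quantum dilogarithms}
Let $\M$ be an abelian group of order $N$ with a quadratic form $Q:\M\to U(1)$ whose bicharacter $\langle x,y\rangle=Q(x+y)/Q(x)Q(y)$ is non-degenerate.
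For $\beta:\M\to\C$, put $\theta=\beta(0)$ and $\beta^\sharp(x)=Q(x)^{-1}\beta(-x)$.

\begin{defn}
We call $\beta$ a {\bf finite quantum dilogarithm} if, for some root of unity $\kappa$ and all $w,y\in\M$,
\begin{gather}
\theta^2=\sqrt N\,\theta+1,\qquad \beta(x)\beta^\sharp(x)=1\quad(x\neq0),\label{D1}\\
\frac1{\sqrt N}\sum_{x\in\M}\langle w,x\rangle\,\beta^\sharp(x)=\kappa\,\beta(w),\label{D2}\\
\frac1{\sqrt N}\sum_{x\in\M}\langle w,x\rangle\,\beta(x+y)\beta^\sharp(x)=\beta(w)\beta(y)\beta^\sharp(w+y)-N\theta\,\delta_{w,0}\delta_{y,0}.\label{D3}
\end{gather}
It is {\bf unitary} if $|\beta(x)|=1$ for $x\neq0$, or equivalently if $\beta^\sharp=\overline\beta$.
\end{defn}

The case $w=y=0$ of \eqref{D3} follows from \eqref{D1}, which gives $\theta^3-\theta-N\theta=\sqrt N$.

\begin{thm}[{\cite[Theorems 1 and 2]{RW26}}]\label{thm:RW}
Let $\gamma\in SL_2(\Z)$ have trace $N+2>2$ and positive lower left entry. Give $\M=\Z^2/\Z^2(\gamma-1)$ the quadratic form
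\[
Q(u)=(-1)^{u_1+u_2+u_1u_2}\exp\big(\pi i\det(u\gamma,u)/N\big).
\]
Then the special values $F^-_\gamma$ of Faddeev's modular quantum dilogarithm are algebraic, and $1/F^-_\gamma$ is a finite quantum dilogarithm on $(\M,Q)$ with $\theta>1$.
\end{thm}

In the notation of \cite{RW26}, $\beta^\sharp=F^+_\gamma$.
We also need that $F^-_\gamma(uL)=F^-_\gamma(u)$ when $\gamma$ is a positive power of $L\in SL_2(\Z)$ with $\Tr L>2$.
This is the conjugation invariance of these values, obtained by applying the cocycle identity to $\gamma L=L\gamma$; see \cite[Theorem 4.37]{Kop24} and \cite[Proposition 8]{RW26}.

\begin{construction}\label{const:beta}
Fix an integer $t\geq3$ and $q>1$ with $q^2+q^{-2}=t$.
Apply Theorem \ref{thm:RW} to $\gamma=L^4$, where $L=\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$.
Then $\sqrt N=q^4-q^{-4}=z[4]$, and the value at $0$ is $q^4$. From now on we write the action of $L$ on $\M$ on the left.

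Choose an automorphism $\varsigma$ of $\overline{\mathbb Q}$ with $\varsigma(q^2)=q^{-2}$. Replace $Q$ by $\varsigma\circ Q$, and put
\[
\beta=-\varsigma\circ(1/F_\gamma^-).
\]
Since $\varsigma(\sqrt N)=-\sqrt N$, this is again a finite quantum dilogarithm, now with $\theta=-q^{-4}$. Both $Q$ and $\beta$ are $L$-invariant. Our condition is:
\[
(U_t)\qquad\text{for some choice of $\varsigma$, the function $\beta$ is unitary.}
\]

The kernel of $1-L$ on $\M$ has order $|\det(1-L)|=t-2=z^2$, and it is the annihilator of $G=(1-L)\M$.
Thus $|G|=[4]^2$. Also $1+L+L^2+L^3=0$ on $G$.
The formula
\[
\sigma\big((1-L)w,\ v\big)=\langle w,v\rangle\qquad(w\in\M,\ v\in G)
\]
defines a non-degenerate bicharacter on $G$, the Wall form of $L$. Since $L$ is an isometry,
\begin{equation}\label{eq:wall}
\sigma(u,u)=Q(u),\qquad \sigma(v,u)=\sigma(-Lu,v).
\end{equation}

Let $\cT_r$ be the twisted group C*-algebra of $G^r$ generated by unitaries $D^i_u$, for $0\leq i<r$ and $u\in G$, with
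\[
D^i_uD^i_v=\sigma(u,v)D^i_{u+v},\qquad D^i_uD^{i+1}_v=\sigma(v,u)D^{i+1}_vD^i_u,\qquad [D^i_u,D^j_v]=0\quad(|i-j|\geq2).
\]
Let $\tau$ be its canonical tracial state. Finally, put
\[
B_i=\sum_{u\in G}\beta(u)D^i_u,\qquad R_i=z-B_i/[4].
\]
\end{construction}

\begin{prop}\label{prop:hecke}
The elements $R_i$ satisfy the Hecke algebra relations, and $\tau(R_i)=q^4/[4]$. If $\beta$ is unitary, they are self-adjoint.
\end{prop}
\begin{proof}
The value of $\tau$ follows from $\theta=-q^{-4}$. The last claim follows from $(D^i_u)^*=Q(u)D^i_{-u}$.

For $y,v\in G$, set $S(y,v)=\sum_{x\in G}\sigma(v,x)\beta(x+y)\beta^\sharp(x)$.
The function $z^{-2}\sum_{(1-L)w=v}\langle w,\cdot\rangle$ equals $\sigma(v,\cdot)$ on $G$ and vanishes off $G$. So \eqref{D3} gives
\begin{equation}\label{eq:S}
S(y,v)=\frac{\sqrt N}{z^2}\Big(\beta(y)\sum_{(1-L)w=v}\beta(w)\beta^\sharp(w+y)-N\theta\,\delta_{v,0}\delta_{y,0}\Big).
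\end{equation}
By \eqref{eq:wall} we also have
\begin{equation}\label{eq:prod}
\beta(x+y)D^i_{x+y}\cdot\beta(-x)D^i_{-x}=\sigma(-y,x)\,\beta(x+y)\beta^\sharp(x)\,D^i_y.
\end{equation}

\emph{Quadratic relation.} By \eqref{eq:prod}, the coefficient of $D^i_y$ in $B_i^2$ is $S(y,-y)$.
If $(1-L)w=-y$, then $w+y=Lw$. By $L$-invariance, $\beta(w)\beta^\sharp(w+y)=1+(\theta^2-1)\delta_{w,0}$. Therefore
\[
S(y,-y)=\sqrt N\beta(y)+\frac{\sqrt N}{z^2}(\theta^3-\theta-N\theta)\,\delta_{y,0}=z[4]\,\beta(y)+[4]^2\delta_{y,0}.
\]
So $B_i^2=z[4]B_i+[4]^2$. It follows that $R_i=-[4]B_i^{-1}$ and $R_i^2=zR_i+1$.

\emph{Braid relation.} It suffices to prove it for $B_1$ and $B_2$.
By \eqref{eq:wall} and \eqref{eq:prod}, the coefficients of $D^1_uD^2_v$ in $B_1B_2B_1$ and in $B_2B_1B_2$ are, respectively,
\[
\beta(v)\,S(u,v-u)\qquad\text{and}\qquad\beta(u)\,\sigma(v,u)^{-1}S(v,Lu-v).
\]
The terms of \eqref{eq:S} involving $\delta$ occur only when $u=v=0$, and then they agree. It remains to show that
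\[
\sigma(v,u)\sum_{(1-L)w=v-u}\beta(w)\beta^\sharp(w+u)=\sum_{(1-L)w'=Lu-v}\beta(w')\beta^\sharp(w'+v).
\]
The substitution $w'=-w-u$ is a bijection between the two index sets, and it gives $w'+v=-Lw$. Hence
\[
\beta(w')\beta^\sharp(w'+v)=\beta(-w-u)\beta^\sharp(-w)=\frac{Q(w+u)}{Q(w)}\,\beta(w)\beta^\sharp(w+u).
\]
Finally, $Q(w+u)/Q(w)=Q(u)\langle w,u\rangle=\sigma(u,u)\sigma(v-u,u)=\sigma(v,u)$.
\end{proof}

We now use $\mathfrak{sl}_4\cong\mathfrak{so}_6$. The representation $\mathsf W=\Lambda^2_q\mathsf V$ is the vector representation of $U_q(\mathfrak{so}_6)$, of quantum dimension $d=1+[5]=t(t+1)$.

\begin{thm}\label{thm:six}
For every $t\geq3$ there is a tracial pair of type $(6,q)$. If $(U_t)$ holds, there is a Hermitian one.
\end{thm}
\begin{proof}
\emph{Step 1: the algebras $\cT_{2j}$ are factors.}
By \eqref{eq:wall}, the commutator of $D^0_{u_0}\cdots D^{r-1}_{u_{r-1}}$ with $D^i_v$ is the scalar
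\[
\sigma\big((1+L)u_i-Lu_{i-1}-u_{i+1},\ v\big),
\]
where $u_{-1}=u_r=0$.
So this monomial is central exactly when $u_i=(1+L+\dots+L^i)u_0$ for all $0\leq i\leq r$.
For even $r$, the operator $1+L+\dots+L^r$ equals $1$ or $-L^3$ on $G$. Then $u_r=0$ forces every $u_i$ to vanish, and the centre is trivial.

Consequently there are Hilbert spaces $H_1,H_2,\dots$ of dimension $|G|=[4]^2$ with
\[
\cT_{2j}=\End(H_1\otimes\dots\otimes H_j),\qquad \End(H_j)=\cT_{2j-2}'\cap\cT_{2j}.
\]
Both $D^{2j-1}_u$ and $D^{2j}_u$ commute with $\cT_{2j-2}$. Hence $R_{2j-1}$ acts on $H_j$ alone, and $R_{2j}$ acts on $H_j\otimes H_{j+1}$.

\emph{Step 2: the Hecke representation is that of $SU_q(4)$.}
The trace-preserving conditional expectation $\cT_{r+1}\to\cT_r$ sends $xR_ry$ to $\tau(R_r)xy$ for $x,y\in\cT_r$.
So $\tau$ pulls back to the Markov trace on $\mathsf H_r$ with value $q^4/[4]$.
In $\cT_r$, as in $\End(\mathsf V^{\otimes r})$, an idempotent vanishes exactly when its trace does.
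As $\mathsf H_r$ is semisimple, its maps to these two algebras have the same kernel.
We obtain compatible trace-preserving embeddings
\[
\pi:\End(\mathsf V^{\otimes r})\to\cT_r.
\]
Since $\mathsf H_{r+1}=\mathsf H_r+\mathsf H_rR_r\mathsf H_r$, they carry the normalized categorical trace over the last strand to the conditional expectation.
If $\beta$ is unitary, they are $*$-homomorphisms.

\emph{Step 3: cabling.}
Let $P_j\in\End(H_j)$ be the image of the projection onto $\mathsf W$ on strands $2j-1,2j$, and put $K_j=P_jH_j$.
Then $\dim K_j=|G|\,\tau(P_j)=d$.
Let $g_j$ and $e_j$ be the images of $g,e\in\End(\mathsf W\otimes\mathsf W)$, placed on strands $2j-1,\dots,2j+2$.
By Step 1 they are operators on $K_j\otimes K_{j+1}$, and they satisfy \eqref{eq:bmw} on $K_1\otimes K_2\otimes K_3$.

The idempotent $e_j/d$ has rank $|G|^2/[4]^4=1$.
The categorical partial trace of $e$ is the identity of $\mathsf W$. So by Step 2, the partial trace of $e_j$ over $K_{j+1}$ is $|G|[4]^{-2}=1$ times the identity of $K_j$.

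Write $e_j=\xi_j\,\xi_j'$ for a vector $\xi_j$ and a functional $\xi_j'$. Given a basis $(b_i)$ of $K_j$, expand $\xi_j=\sum_ib_i\otimes b_i'$.
The partial trace identity says that $\xi_j'(b_l\otimes b_i')=\delta_{il}$. So $(b_i')$ is a basis of $K_{j+1}$, and in these bases $e_j$ is the standard operator $e$.
Choosing bases in this way for $j=1,2,\dots$ turns $(g_1,g_2)$ into a tracial pair.

If $\beta$ is unitary, then $g_j$ is self-adjoint and we may take $\xi_j'=\xi_j^\dag$.
The same identity then shows that $(b_i')$ is orthonormal whenever $(b_i)$ is. So the pair is Hermitian.
\end{proof}

It remains to establish unitarity for $t=3$. Here the linear relation \eqref{D2} suffices.

\begin{prop}\label{prop:U3}
Condition $(U_3)$ holds, for every choice of $\varsigma$.
\end{prop}
\begin{proof}
We have $N=45$ and $\theta=-\varphi^{-4}$, so $|\theta|<0.146$.
Since $L^4-1=3L^2(L-L^{-1})$ and $(L-L^{-1})^2=5$, we can identify $\M=\F_9\times\F_5$ with $L(x,y)=(\mathrm ix,-y)$, where $\mathrm i^2=-1$ in $\F_9$.
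Invariance under $L$ forces
\[
Q(x,y)=\omega^{\mathrm N(x)}\zeta^{y^2},
\]
where $\mathrm N:\F_9\to\F_3$ is the norm and $\omega,\zeta$ are primitive third and fifth roots of unity.

Put $\nu(x,y)=\omega^{\mathrm N(x)}\zeta^{2y^2}\beta(x,y)$. By \eqref{D1}, $\nu(p)\nu(-p)=1$ for $p\neq0$.
Let $f(p)=\frac12(\nu(p)+\nu(-p))$. It suffices to show that $f(p)\in[-1,1]$ for $p\neq0$.

The function $f$ is invariant under $L$ and $-1$, so it depends only on $\mathrm N(x)$ and $\pm y$.
Let $f_j$ be the function $f(x,\cdot)$ on $\F_5$ for $\mathrm N(x)=j$, where $j=0,1,2$.
If $p\neq0$ has a zero coordinate, then $-p$ lies in the $L$-orbit of $p$, so $f(p)=\nu(p)=\pm1$. Thus
\[
f_0(0)=\theta,\qquad f_0(y)=\pm1\quad(y\neq0),\qquad f_1(0),\,f_2(0)\in\{\pm1\}.
\]

Equation \eqref{D2} gives $(U\otimes V)f=\kappa f$ for the symmetric unitary matrices
\[
U(x',x)=\tfrac13\,\omega^{\mathrm N(x+x')},\qquad V(y',y)=\tfrac1{\sqrt5}\,\zeta^{2(y^2+yy'+y'^2)}.
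\]
Inverting, we also get $(\overline U\otimes\overline V)f=\overline\kappa f$.
Put $w=\overline\kappa\,Vf_0$. Evaluating both equations at $x'=0$, and using that $f_0$ is real, gives
\begin{equation}\label{eq:lin}
f_0+4\omega f_1+4\overline\omega f_2=3\overline w,\qquad f_0+4\overline\omega f_1+4\omega f_2=3w.
\end{equation}
Hence $4f_1$ and $4f_2$ are the two functions $f_0-3\operatorname{Re}w\pm\sqrt3\operatorname{Im}w$. They are real, and
\begin{equation}\label{eq:bound}
4|f_j(y)|\leq1+\sqrt{12}\,|w(y)|\qquad(j=1,2,\ y\neq0).
\end{equation}

At $y=0$, equation \eqref{eq:lin} gives $|3w(0)-\theta|\geq4$, so $|w(0)|>1.284$.
Put $f'=f_0-\theta\delta_0$ and $w'=\overline\kappa\,Vf'$. Then $|w-w'|=|\theta|/\sqrt5<0.066$ at every point, so $|w'(0)|>1.218$.

We have $V(2y',2y)=\overline{V(y',y)}$, and $f'(2y)=\pm f'(y)$ with a sign independent of $y$. Therefore $|w'|$ is constant on $\F_5^\times$.
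Since $\|w'\|^2=\|f'\|^2=4$, for $y\neq0$ we get
\[
|w'(y)|^2<(4-1.218^2)/4<0.794^2.
\]
So $|w(y)|<0.86$. As $0.86\sqrt{12}<3$, inequality \eqref{eq:bound} gives $|f_j(y)|<1$.
\end{proof}

\section{Applications}
\subsection{Quantum graphs with no classical counterpart}
Suppose that a compact quantum group is monoidally equivalent to $SO_q(n)$, and that $\mathsf W$ corresponds to an orthogonal representation $v=\overline v$ on $\C^d$, where $d=1+[n-1]$.
The C*-algebra $\End(v\otimes v)$ is commutative, so its idempotents are self-adjoint. The trivial summand of $v\otimes v$ is $\C\xi$.
Hence the image of $e$ is $\xi\xi^\dag$, the image of $g$ is self-adjoint, and two copies of the latter form a Hermitian tracial pair.

\begin{ex}[{\bf The simplex graphs $\mathcal S_d$}]\label{ex:S}
Let $d\geq4$ and $q+q^{-1}=d-1$.
The quantum permutation group $S_{d+1}^+$ is monoidally equivalent to $SO_q(3)$, with $v$ the complement of the constants in $\C^{d+1}$ \cite{Ban99a,DV10}.
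Let $\mathcal S_d$ be the graph given by Lemma \ref{lem:pair}. Here $h=d/(d-1)$.

This graph is explicit. Let $p_0,\dots,p_d\in M_d$ be the rank one projections onto the vertices of a regular simplex centred at $0\in\mathbb R^d$.
The $(-q^{-1})$-eigenspace of $g$ is the copy of $v$ in $v\otimes v$, which is spanned by the tight frame $(p_i-\frac1d)_i$. Thus
\[
A(x)=\frac{d^3}{d^2-1}\sum_{i=0}^d\Big(p_i-\frac1d\Big)\,x\,\Big(p_i-\frac1d\Big).
\]
\end{ex}

\begin{ex}[{\bf The graph $\mathcal H$}]\label{ex:H}
The quantum automorphism group of $HS$ is monoidally equivalent to $SO_q(5)$ with $q=\varphi^2$ \cite{Kup97}; see also \cite{BHV}.
The vector representation is the $22$-dimensional eigenspace of the adjacency matrix of $HS$, which has a real orthonormal basis.
Let $\mathcal H$ be the resulting graph on $M_{22}$. Here $[2]=3$, $[3]=8$ and $h=11/3$.
\end{ex}

\begin{thm}[{\bf Theorem \ref{thmB}}]\label{thm:series}
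For $t\geq3$, let $\mathcal D_t$ be the graph obtained from Theorem \ref{thm:six} and Lemma \ref{lem:pair}. It has the properties listed in Theorem \ref{thmB}.
\end{thm}
\begin{proof}
We have $[2]^2=t+2$ and $[4]/[2]=t$. So $h=t+1$ and $c=t(t+1)/(t+2)$.
Lemma \ref{lem:pair} and Propositions \ref{prop:params} and \ref{prop:U3} give everything except {\bf(A3)}.

Suppose that a classical graph has these parameters. Two non-adjacent vertices then have
\[
d^2-2-2k+\mu=t(t-1)(t^2+t-1)>0
\]
common non-neighbours. So there are three pairwise non-adjacent vertices.
They have $q_0=t-1+2/(t+2)$ common neighbours, which is not an integer. Hence no such classical graph exists.

Now consider a classical symmetric spin model with the same $(d,a,z)$.
By \eqref{eq:qsm} and \eqref{eq:exchange}, each off-diagonal entry $x$ of $W_+$ satisfies $x-x^{-1}=-z$, so $x\in\{-q,q^{-1}\}$.
The model thus has the form \eqref{eq:weights} for a classical graph, and \eqref{eq:st} is its star--triangle relation.
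By Proposition \ref{prop:params}, that graph has the parameters we have just excluded.
\end{proof}

\begin{thm}[{\bf Theorem \ref{thmA}}]\label{thm:main}
The graphs $\mathcal S_d$ for $d\geq4$, $\mathcal H$ and $\mathcal D_3$ have the properties listed in Theorem \ref{thmA}.
\end{thm}
\begin{proof}
For $\mathcal D_3$ this is Theorem \ref{thm:series}.
For the others, Lemma \ref{lem:pair} and Proposition \ref{prop:params} give {\bf(A1)}, {\bf(A2)} and the table.
In these cases $\mu$ is not an integer, so {\bf(A3)} follows as in the previous proof.
Finally, the pairs $(d,k)$ are distinct, and they are invariant under quantum isomorphism.
\end{proof}

\begin{remark}
The model on $\mathcal D_3$ has $(a,z)=(\varphi^5,1)$ and loop value $12$. Jaeger's Higman--Sims model has $(a,z)=(-\varphi^5,1)$ and loop value $-10$.
\end{remark}

\subsection{Quantum groups with property (T)}
\begin{cor}[{\bf Corollary \ref{corC}}]\label{cor:T}
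Assume $(U_t)$, for instance $t=3$. Then some compact quantum group $\mathbb H$ of Kac type, monoidally equivalent to $PSU_q(4)$, acts ergodically on $\mathcal D_t$. Its dual is infinite and has property (T).
\end{cor}
\begin{proof}
The proof of Theorem \ref{thm:six} gives compatible $*$-embeddings
\[
\End(\mathsf W^{\otimes r})\to\End(K_1\otimes\dots\otimes K_r)=\End\big((\C^d)^{\otimes r}\big).
\]
They preserve normalized traces and send the Jones projections to the standard ones. They also send morphisms supported on the last $r-i$ factors to operators on those factors.
This is a representation on $\C^d$ of the Popa system of $\mathsf W$.
By Banica's reconstruction theorem \cite{Ban99b}, there is a compact quantum group with a unitary representation $v$ on $\C^d$ such that the images are exactly the algebras $\End(v\otimes\overline v\otimes v\otimes\cdots)$.

Let $\mathbb H$ be the quotient generated by $v\otimes\overline v$. The category $\Rep\mathbb H$ is determined by the Popa system.
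It is therefore equivalent to the subcategory of $\Rep SU_q(4)$ generated by $\mathsf W\otimes\mathsf W$, which is $\Rep PSU_q(4)$. In particular the dual of $\mathbb H$ is infinite.
Since the dimension of $v$ equals its quantum dimension, $\mathbb H$ is of Kac type.
It acts on $M_d$ by conjugation. The action is ergodic because $v$ is irreducible, and it commutes with the adjacency operator, which lies in $\End(v\otimes\overline v)$.

By Arano \cite{Ara17}, the dual of $SU_q(4)$ has central property (T).
This is equivalent to property (T) for the representation category, and it passes to the finite index subcategory $\Rep PSU_q(4)$. For quantum groups of Kac type it is equivalent to property (T) of the dual. See \cite{PV15,Ara17} for these permanence results.
\end{proof}

We end with two questions. Can Hermitian tracial pairs of type $(6,q)$ be constructed for infinitely many $t$ without the Stark conjectures? Is there a Hermitian tracial pair of type $(n,q)$ for some $n\geq7$?

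\end{document}
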